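\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The left margin of the spectrum of a Schr\"odinger operator with a purely
imaginary potential in a wire-like domain: a proof by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be the electric potential in a planar wire whose two contacts are held at
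different voltages. Almog and Helffer found the leading term, as $h\to0$, of the
smallest real part of an eigenvalue of $\A_h=-h^2\Delta+iV$. We give a short proof
of their theorem. The existence of eigenvalues is deduced from the leading term of
the trace of a power of the resolvent, so that neither quasimodes nor resolvent
estimates between eigenvalues are needed. The proof makes no assumption on the
position or the non-degeneracy of the minima of the current density on the
contacts.
\end{abstract}

\section{Introduction}

\subsection{Main assumptions}

The subject of this paper is the operator
\begin{equation}\label{eq:A}
 \A_h=-h^2\Delta+iV,\qquad
 D(\A_h)=\{u\in H^2(\Omega):\ u|_{\pa\Omega_D}=0,\ \pa_{\mathbf n}u|_{\pa\Omega_N}=0\}.
\end{equation}
Here $\Omega\subset\R^2$ is the interior of a Jordan curve made of four consecutive
arcs $\pa\Omega_D^1,\pa\Omega_N^1,\pa\Omega_D^2,\pa\Omega_N^2$. The contacts form
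$\pa\Omega_D=\pa\Omega_D^1\cup\pa\Omega_D^2$, and the insulated sides form
$\pa\Omega_N=\pa\Omega_N^1\cup\pa\Omega_N^2$. The real potential $V$ satisfies, with
constants $C_1\neq C_2$,
\begin{equation}\label{eq:V}
 \Delta V=0\ \text{ in }\Omega,\qquad V=C_l\ \text{ on }\pa\Omega_D^l\quad(l=1,2),
 \qquad \pa_{\mathbf n}V=0\ \text{ on }\pa\Omega_N,
\end{equation}
and
\begin{equation}\label{eq:grad}
 \nabla V\neq0\quad\text{in }\overline\Omega .
\end{equation}
Our regularity assumption is
\begin{itemize}
\item[(R)] the four closed arcs are of class $C^2$ and meet at right angles, and
$V\in C^2(\overline\Omega)$.
\end{itemize}

This setting contains that of Almog and Helffer \cite{AH}. They assume that
$V\in H^2(\Omega)$, that the arcs are of class $C^{4,\beta}$, and that each corner
is straightened by a conformal map of the same class up to the boundary. As they
observe, $V$ is then regular up to the boundary. Away from the corners this follows
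from Schauder's estimates. Near a corner, the straightened function $V-C_l$ extends
harmonically from a quarter disk to a disk by one odd and one even reflection. Thus
(R) holds.

The operator \eqref{eq:A} governs the stability of the normal state of a
superconducting wire carrying a current. In that context Almog \cite{Al} obtained
an asymptotic lower bound for $\inf\Re\sigma(\A_h)$, and Henry \cite{Hen} added
resolvent estimates in smooth domains. An upper bound is harder: $\A_h$ is not
self-adjoint, and a quasimode need not lie near an eigenvalue. Upper bounds were
proved in \cite{AHen,AGH} when $\nabla V$ is normal to the boundary only at
isolated, non-degenerate points. More recently, H\'erau, Krej\v{c}i\v{r}\'{\i}k and
Raymond \cite{HKR} treated a linear potential near such a point by analytic
dilation, and Arnaiz, Bony and Michel \cite{ABM} described the eigenvalues created
by critical points of $V$.

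For a solution of \eqref{eq:V}, however, $\nabla V$ is normal to the boundary along
the whole of both contacts. The only proof of the upper bound that we know in this
case is that of \cite{AH}. It constructs a two-term quasimode and then estimates
the resolvent on a small circle that isolates the corresponding approximate
eigenvalue. This requires the analysis of two non-separable model operators and a
partition of unity with two scales.

\subsection{Main results}

Let $0>\nu_1>\nu_2>\cdots$ be the zeros of the Airy function, and set
\[
 J_m=\min_{\overline{\pa\Omega_D}}|\nabla V|,\qquad \mu=J_m^{2/3}|\nu_1| .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:V}, \eqref{eq:grad} and {\rm(R)}. Then
\begin{equation}\label{eq:main}
 \lim_{h\to0}h^{-2/3}\inf\Re\sigma(\A_h)=J_m^{2/3}\,\frac{|\nu_1|}{2}.
\end{equation}
\end{theorem}

\begin{remark}
The main results of \cite{AH} (Theorems 1.1 and 1.3 of the arXiv version) assert
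\eqref{eq:main} when the minima of $|\nabla V|$ on $\overline{\pa\Omega_D}$ are
non-degenerate and are either all interior to the contacts or all corners.
Theorem~\ref{thm:main} contains both. We also obtain a resolvent estimate to the
left of the margin (Proposition~\ref{prop:lower}) and at least $ch^{-2/3}$
eigenvalues near it (Proposition~\ref{prop:upper}). We do not recover the second
term in the expansion of an individual eigenvalue, which \cite{AH} obtains in the
course of its proof.
\end{remark}

The idea of the upper bound is to detect many eigenvalues at once instead of
isolating one. Let $K$ be the resolvent of $h^{-2/3}\A_h$ at a point just short of
the expected eigenvalue. We compute $\lim_{h\to0}h^{2/3}\Tr K^n$ for each fixed
$n\geq6$. If the point is taken on the ray that carries the spectrum of the complex
Airy operator, all contributions to this limit have the same phase. The limit then
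grows so fast with $n$ that, by Lidskii's theorem, there must be eigenvalues
nearby.

This use of traces is borrowed from other problems. Chanillo, Helffer and Laptev
\cite{CHL} applied Lidskii's theorem to the existence of eigenvalues of operator
pencils, and Helffer, Robert and Wang \cite{HRW} gave the method a semiclassical
form. Closest to our argument is Robert \cite[Section 4]{Ro}, who locates an
eigenvalue of a pencil from the limit of the trace of a resolvent power and Weyl's
inequality. Sj\"ostrand \cite{Sj} obtained resonances in a related way. What we add
is the observation that the method applies to the boundary layer of $\A_h$, and an
elementary computation of the trace there, in the manner of Szeg\H{o}'s limit
theorem. Our lower bound is a variant of the blow-up and localization arguments of
\cite{Al,Hen}. The conformal coordinates that we use globally appear in \cite{AH}
near the corners and in the construction of examples.

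Section~\ref{sec:lower} transfers the problem to a rectangle and proves the lower
bound. Section~\ref{sec:trace} computes the limit of the traces, and
Section~\ref{sec:upper} deduces the upper bound. No result of \cite{AH} is used.

\section{Lower bound}\label{sec:lower}

\subsection{Main statement}

Adding a constant to $V$ translates the spectrum vertically, and replacing $V$ by
$-V$ conjugates it. After relabelling the contacts, we may therefore assume from
now on that
\begin{equation}\label{eq:norm}
 J_m\text{ is attained on }\overline{\pa\Omega_D^1},\qquad C_1=0,\qquad b:=C_2>0 .
\end{equation}

\begin{proposition}\label{prop:lower}
For every $\delta>0$ there are $C,h_0>0$ such that $\A_h-\lambda$ is invertible and
\[
 \|(\A_h-\lambda)^{-1}\|\leq Ch^{-2/3}
\]
whenever $0<h\leq h_0$ and $\Re\lambda\leq(\mu/2-\delta)h^{2/3}$.
\end{proposition}

\subsection{Preliminary lemmas}

\subsubsection{Conformal coordinates}

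Choose a real function $U$ such that $\Phi=U+iV$ is holomorphic in $\Omega$. By the
Cauchy--Riemann equations, $\Phi\in C^2(\overline\Omega)$ and $|\Phi'|=|\nabla V|$.

\begin{lemma}\label{lem:conf}
After adding a constant to $U$, the map $\Phi$ is a $C^2$ diffeomorphism of
$\overline\Omega$ onto a rectangle $[0,a]\times[0,b]$. It sends the contacts to the
horizontal sides.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $V$ is constant on each contact and $U$ is constant on each
insulated side. Since $\Phi'\neq0$, the other component is strictly monotone on
each arc. The image of $\pa\Omega$ is thus a closed path of four segments,
alternately horizontal and vertical. It is the boundary of a rectangle, traversed
once. By the argument principle, $\Phi$ takes each value inside the rectangle once
and no value outside it. Being open, it takes no boundary value in $\Omega$. Hence
$\Phi$ is a bijection between the closures, and its inverse is $C^2$ because
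$\Phi'$ does not vanish.
\end{proof}

Let $J=|\nabla V|\circ\Phi^{-1}$, a positive continuous function on
$[0,a]\times[0,b]$. In the coordinates $x+iy=\Phi$ the Laplacian becomes
$J^2(\pa_x^2+\pa_y^2)$, while the space $H^2$ and the boundary conditions are
preserved. Put
\[
 \eps=h^{2/3},\qquad y=\eps t .
\]
Then $\eps^{-1}\A_h$ is similar to
\begin{equation}\label{eq:B}
 \B_\eps=-J(x,\eps t)^2\,(\eps^2\pa_x^2+\pa_t^2)+it
 \qquad\text{on } R_\eps=(0,a)\times(0,b/\eps).
\end{equation}
Its domain consists of the functions in $H^2(R_\eps)$ that satisfy the Neumann
condition at $x=0,a$ and the Dirichlet condition at $t=0,b/\eps$. The similarity
changes operator norms by a factor bounded independently of $h$. We always take
$\eps\leq1$.

Set $w=J^{-2}$ and, for a spectral parameter $z$,
\[
 T=w(x,\eps t)(\B_\eps-z)=-\eps^2\pa_x^2-\pa_t^2+w(x,\eps t)(it-z).
\]
Fourier series show that $-\eps^2\pa_x^2-\pa_t^2$ is an isomorphism from
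$D(\B_\eps)$ onto $L^2(R_\eps)$, and $T$ is a compact perturbation of it. So
$\B_\eps-z$ has a compact inverse as soon as it is injective.

The Neumann eigenfunctions on $(0,a)$ are $c_0=a^{-1/2}$ and
$c_p(x)=(2/a)^{1/2}\cos(\pi px/a)$ for $p\geq1$. They satisfy
\[
 -\eps^2c_p''=\xi_p^2c_p,\qquad \xi_p=\pi p\eps/a .
\]
Freezing the coefficient of $T$ at $x=s$ and separating variables leads to
\[
 T_{s,\xi}=\xi^2-\pa_t^2+w(s,\eps t)(it-z)\qquad\text{on }(H^2\cap H^1_0)(0,b/\eps),
\]
where $s\in[0,a]$ and $\xi\in\R$.

\subsubsection{Airy operators in $\R_+$}

Let $\D=\{v\in (H^2\cap H_0^1)(\R_+): tv\in L^2\}$, with the norm
$\|v\|_{H^2}+\|tv\|$. We use two classical facts. For the second, see
\cite[Section 3.2]{GHH}; the case of general $j$ follows from $j=1$ by dilation.
\begin{itemize}
\item[(A1)] The operator $-\pa_t^2+t$ on $\D$ is self-adjoint. It has an
orthonormal basis of eigenfunctions $(\phi_k)_{k\geq1}$, with eigenvalues
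$|\nu_k|\sim(3\pi k/2)^{2/3}$. In particular $\sum_k|\nu_k|^{-2}<\infty$.
\item[(A2)] For $j>0$, the operator $\LL_j=-j^2\pa_t^2+it$ on $\D$ is closed and
has compact resolvent. Its eigenvalues are $j^{2/3}|\nu_k|e^{i\pi/3}$, $k\geq1$,
and they are algebraically simple.
\end{itemize}

\subsubsection{A priori estimates}

\begin{lemma}\label{lem:energy}
There is $C>0$, independent of $\eps,s,\xi$ and $z$, such that for
$\Re z\leq\mu/2$ and for $u,v$ in the respective domains,
\begin{align}
 \|\eps u_x\|+\|u_t\|+\|(it-z)u\|&\leq C(\|Tu\|+\|u\|),\label{eq:E2}\\
 |\xi|\,\|v\|+\|v'\|+\|(it-z)v\|&\leq C(\|T_{s,\xi}v\|+\|v\|).\label{eq:E1}
\end{align}
\end{lemma}

\begin{proof}
Write $z=\alpha+i\beta$. Integration by parts gives
\begin{align*}
 \Re\langle Tu,u\rangle&=\|\eps u_x\|^2+\|u_t\|^2-\alpha\|w^{1/2}u\|^2,\\
 \Im\langle Tu,(t-\beta)u\rangle&=\Im\langle u_t,u\rangle+\|w^{1/2}(t-\beta)u\|^2 .
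\end{align*}
The function $w$ lies between two positive constants. Treating $\alpha<0$ and
$0\leq\alpha\leq\mu/2$ separately, we see that the first identity bounds
$\|\eps u_x\|$, $\|u_t\|$ and $|\alpha|\|u\|$ by the right side of \eqref{eq:E2}.
The second identity then bounds $\|(t-\beta)u\|$. The same computation, with
$|\xi|\|v\|$ in place of $\|\eps u_x\|$, proves \eqref{eq:E1}.
\end{proof}

\begin{lemma}\label{lem:1D}
For every $\delta>0$ there are $C_\delta,\eps_\delta>0$ such that
$\|v\|\leq C_\delta\|T_{s,\xi}v\|$ for all $\eps\leq\eps_\delta$, $s\in[0,a]$,
$\xi\in\R$, $\Re z\leq\mu/2-\delta$ and $v\in(H^2\cap H_0^1)(0,b/\eps)$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_n\to0$, parameters $s_n,\xi_n,z_n=\alpha_n+i\beta_n$, and
unit vectors $v_n$ with $T_{s_n,\xi_n}v_n\to0$. Extend $v_n$ by zero and put
$\tilde v_n(t)=v_n(t+\beta_n)$. By \eqref{eq:E1}, the sequences $\xi_n$,
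$\alpha_n$, $\|\tilde v_n'\|$ and $\|t\tilde v_n\|$ are bounded. Along a
subsequence, $(s_n,\xi_n,\alpha_n)\to(s,\xi,\alpha)$, and $\tilde v_n$ converges in
$L^2(\R)$ and locally uniformly to a unit vector $v\in H^1(\R)$ with $tv\in L^2$.

We may also assume that the endpoints of $(-\beta_n,\,b/\eps_n-\beta_n)$ converge
in $[-\infty,+\infty]$. Let $I$ be the limiting open interval. The function $v$
vanishes outside $I$, so $I$ is non-empty. It is unbounded because
$b/\eps_n\to\infty$. Along a further subsequence, $\eps_n\beta_n\to y\in[0,b]$.
Moreover $y=0$ if $I$ is bounded below, and $y=b$ if $I$ is bounded above. Passing
to the limit in the equation, we get
\[
 -j^2v''+itv=\kappa v\ \text{ in }I,\qquad j=J(s,y),\qquad
 \kappa=\alpha-j^2\xi^2\leq\mu/2-\delta .
\]

If $I=\R$, the Fourier transform of $v$ solves $\hat v'=(j^2\eta^2-\kappa)\hat v$.
It is then a multiple of $\exp(j^2\eta^3/3-\kappa\eta)$, which is not in $L^2$.
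So $I=(t_0,\infty)$ or $I=(-\infty,t_0)$, and $j\geq J_m$. Accordingly, $v(t_0+t)$
or $\overline{v(t_0-t)}$ is an eigenfunction of $\LL_j$ whose eigenvalue has real
part $\kappa$. By (A2), $\kappa\geq j^{2/3}|\nu_1|/2\geq\mu/2$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Let $\Re z\leq\mu/2-\delta$ and $\eps\leq\eps_\delta$, and let $\omega$ be the
modulus of continuity of $w$. For $r>0$, choose finitely many real functions
$\chi_l\in C^\infty([0,a])$, constant near $0$ and near $a$, such that
$\sum_l\chi_l^2=1$ and $\chi_l$ is supported within distance $r$ of a point
$s_l\in[0,a]$. They do not depend on $\eps$, and multiplication by $\chi_l(x)$
preserves $D(\B_\eps)$.

Let $T_l$ be obtained from $T$ by replacing $w(x,\eps t)$ with $w(s_l,\eps t)$. On
the $p$th cosine mode it acts as $T_{s_l,\xi_p}$. Hence Lemma~\ref{lem:1D} gives
$\|\chi_lu\|\leq C_\delta\|T_l(\chi_lu)\|$ for $u\in D(\B_\eps)$. Now
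\[
 T_l(\chi_lu)=\chi_lTu+\chi_l\bigl(w(s_l,\eps t)-w(x,\eps t)\bigr)(it-z)u
 -2\eps^2\chi_l'u_x-\eps^2\chi_l''u .
\]
Taking the $\ell^2$ norm over $l$ and using \eqref{eq:E2}, we obtain
\[
 \|u\|\leq C_\delta\|Tu\|+C_\delta\bigl(C\omega(r)+C_r\eps\bigr)(\|Tu\|+\|u\|).
\]
Choose first $r$ and then $\eps$ so small that the last coefficient is at most
$1/2$. It follows that, for small $\eps$,
\begin{equation}\label{eq:res}
 \sup_{\Re z\leq\mu/2-\delta}\|(\B_\eps-z)^{-1}\|\leq C_\delta' .
\end{equation}
This is Proposition~\ref{prop:lower}.\qed

\section{Trace asymptotics}\label{sec:trace}

\subsection{Goals and notation}

Fix $d\in(0,\mu)$ and set
\[
 z=(\mu-d)e^{i\pi/3},\qquad K=K_\eps=(\B_\eps-z)^{-1}.
\]
Since $\Re z=\mu/2-d/2$, estimate \eqref{eq:res} shows that $K$ exists and is
uniformly bounded for small $\eps$. We regard $K$ as an operator on the fixed space
$\HH=L^2((0,a)\times\R_+)$, equal to zero on the orthogonal complement of
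$L^2(R_\eps)$. Its non-zero eigenvalues are the numbers $(\lambda-z)^{-1}$,
$\lambda\in\sigma(\B_\eps)$, with the same algebraic multiplicities. From now on
constants may depend on $d$. They depend on the exponent $n$ only when this is
indicated. We write
\[
 j(x)=J(x,0),\qquad \rho_k(x)=j(x)^{2/3}|\nu_k|-\mu+d .
\]
Since $\min j=J_m$ by \eqref{eq:norm}, we have
\begin{equation}\label{eq:rho}
 \min_{[0,a]}\rho_1=d,\qquad \rho_k\geq d\,|\nu_k|/|\nu_1| .
\end{equation}
The goal of this section is the following formula.

\begin{proposition}\label{prop:trace}
For every integer $n\geq6$,
\begin{equation}\label{eq:trace}
 \tau_n:=\lim_{\eps\to0}\eps\Tr K^n
 =\frac{\gamma_n}{\pi}\,e^{i\pi(1-2n)/6}\sum_{k\geq1}\int_0^a\rho_k(x)^{\frac12-n}\,\frac{dx}{j(x)},
\end{equation}
where $\gamma_n=\int_0^\infty(1+\xi^2)^{-n}\,d\xi$.
\end{proposition}

We denote by $\|\cdot\|_q$ the Schatten norms, and use the following standard facts
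\cite[Chapters 1--3]{Si}. The Schatten norms satisfy H\"older's inequality, and
$\sum_l|\langle Se_l,e_l\rangle|\leq\|S\|_1$ for every orthonormal basis $(e_l)$.
If $\|S\|_q<\infty$ with $q\geq1$, and $(\kappa_l)$ are the non-zero eigenvalues of
$S$, repeated according to algebraic multiplicity, then
\begin{equation}\label{eq:WL}
 \sum_l|\kappa_l|^q\leq\|S\|_q^q,\qquad
 \Tr S^n=\sum_l\kappa_l^n\quad\text{for integers }n\geq q .
\end{equation}
These are Weyl's inequality and Lidskii's theorem.

\subsection{Preliminary lemmas}

\subsubsection{A Schatten norm estimate}

The functions $e_{pk}(x,t)=c_p(x)\phi_k(t)$, with $p\geq0$ and $k\geq1$, form an
orthonormal basis of $\HH$. They are eigenfunctions, with eigenvalues
$\xi_p^2+|\nu_k|$, of the self-adjoint operator $P=-\eps^2\pa_x^2-\pa_t^2+t$
defined by the form
\[
 \|P^{1/2}u\|^2=\|\eps u_x\|^2+\|u_t\|^2+\|t^{1/2}u\|^2
\]
on $\{u\in H^1((0,a)\times\R_+): u|_{t=0}=0,\ t^{1/2}u\in L^2\}$.

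\begin{lemma}\label{lem:schatten}
For small $\eps$, we have $\|P^{1/2}K\|\leq C$ and $\eps\|K\|_5^5\leq C$.
\end{lemma}

\begin{proof}
The range of $K$ lies in the form domain of $P$. The first bound follows from
\eqref{eq:E2}, the boundedness of $K$, and $\|t^{1/2}u\|^2\leq\|tu\|\|u\|$.
Comparing the sum over $p$ with an integral and using (A1), we then get
\[
 \|K\|_5^5\leq C\|P^{-1/2}\|_5^5=C\sum_{p,k}(\xi_p^2+|\nu_k|)^{-5/2}
 \leq\frac C\eps\sum_k|\nu_k|^{-2}\leq\frac{C}{\eps}.\qedhere
\]
\end{proof}

\subsubsection{The resolvent on oscillating functions}

For $x\in[0,a]$ and $\xi>0$, let
\[
 L(x,\xi)=j(x)^2\xi^2+\LL_{j(x)}-z:\ \D\to L^2(\R_+).
\]
By (A2), its eigenvalues are $j(x)^2\xi^2+e^{i\pi/3}\rho_k(x)$. They have positive
real part, so $L(x,\xi)$ has an inverse $Q(x,\xi)$. For fixed $\xi$, the operator
$L(x,\xi)$ is norm continuous in $x$, and hence so is
$Q(x,\xi):L^2(\R_+)\to\D$. Letting these operators act for each $x$, we obtain an
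isomorphism $L_\xi:L^2((0,a);\D)\to\HH$ and its inverse $Q_\xi$. By (A1), the
inclusion $\D\subset L^2(\R_+)$ is Hilbert--Schmidt. Thus, as an operator on
$L^2(\R_+)$,
\begin{equation}\label{eq:HS}
 \sup_{x\in[0,a]}\|Q(x,\xi)\|_2<\infty\qquad\text{for each }\xi>0 .
\end{equation}

\begin{lemma}\label{lem:osc}
Fix $\xi>0$ and define $p=p(\eps)$ by $\xi_p\leq\xi<\xi_{p+1}$. For all $g\in\HH$
and $n\geq1$,
\[
 \lim_{\eps\to0}\|K^n(c_pg)-c_pQ_\xi^ng\|=0 .
\]
\end{lemma}

\begin{proof}
Since $K$ and $c_p$ are uniformly bounded, the general case follows by induction
from $n=1$, and for $n=1$ it suffices to treat a dense set of $g$. The functions
$\psi\in C_c^\infty((0,a)\times[0,\infty))$ that vanish at $t=0$ are dense in
$L^2((0,a);\D)$, so we may take $g=L_\xi\psi$. For small $\eps$ we have
$c_p\psi\in D(\B_\eps)$ and, with $J$ evaluated at $(x,\eps t)$,
\[
 (\B_\eps-z)(c_p\psi)=c_p\bigl(J^2(\xi_p^2-\pa_t^2)+it-z\bigr)\psi
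 -\eps^2J^2\,(2c_p'\psi_x+c_p\psi_{xx}).
\]
Here $\xi_p\to\xi$, the function $\eps c_p'$ is uniformly bounded, and
$J(x,\eps t)\to j(x)$ uniformly on the support of $\psi$. The right side is
therefore $c_pg+o(1)$ in $\HH$. Applying $K$ gives $c_p\psi=K(c_pg)+o(1)$, as
required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:trace}}

Define step functions on $\R_+\times\{1,2,\dots\}$ by
\[
 G_\eps(\xi,k)=\langle K^ne_{pk},e_{pk}\rangle\qquad\text{for }\xi_p\leq\xi<\xi_{p+1}.
\]
They are bounded uniformly in $\eps$, and
\begin{equation}\label{eq:riemann}
 \eps\Tr K^n=\frac a\pi\sum_k\int_0^\infty G_\eps(\xi,k)\,d\xi .
\end{equation}

Fix $\xi>0$ and $k$, and apply Lemma~\ref{lem:osc} with $g(x,t)=\phi_k(t)$. This
gives
\[
 G_\eps(\xi,k)=\int_0^ac_p(x)^2\,\langle Q(x,\xi)^n\phi_k,\phi_k\rangle\,dx+o(1).
\]
Since $p\to\infty$, the Riemann--Lebesgue lemma shows that
\[
 G_\eps(\xi,k)\longrightarrow G(\xi,k):=\frac1a\int_0^a\langle Q(x,\xi)^n\phi_k,\phi_k\rangle\,dx .
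\]

To pass to the limit in \eqref{eq:riemann}, we observe that by
Lemma~\ref{lem:schatten},
\[
 \sum_{p,k}(\xi_p^2+|\nu_k|)^{1/2}\,|\langle K^ne_{pk},e_{pk}\rangle|
 \leq\|P^{1/2}K^n\|_1\leq\|P^{1/2}K\|\,\|K\|^{n-6}\,\|K\|_5^5\leq\frac{C_n}{\eps}.
\]
Hence $\sum_k\int_0^\infty(\xi^2+|\nu_k|)^{1/2}|G_\eps|\,d\xi\leq C_n$, and by
Fatou's lemma the same bound holds for $G$. The region $\xi^2+|\nu_k|>M^2$ thus
contributes at most $C_n/M$ to the $L^1$ norms of $G_\eps$ and $G$. Its complement
has finite measure, and there dominated convergence applies. So $G_\eps\to G$ in
$L^1$.

For fixed $\xi$, the bound \eqref{eq:HS} allows us to sum over $k$ under the
integral defining $G$. Lidskii's theorem for $Q(x,\xi)$ then yields
\[
 \tau_n=\frac1\pi\int_0^\infty\!\!\int_0^a\Tr Q(x,\xi)^n\,dx\,d\xi
 =\frac1\pi\int_0^\infty\!\!\int_0^a\sum_k\bigl(j(x)^2\xi^2+e^{i\pi/3}\rho_k(x)\bigr)^{-n}dx\,d\xi .
\]
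The last expression converges absolutely, by \eqref{eq:rho} and (A1). We integrate
first in $\xi$, using
\[
 \int_0^\infty(j^2\xi^2+\zeta)^{-n}\,d\xi=\gamma_n\,j^{-1}\zeta^{\frac12-n}\qquad(\Re\zeta>0).
\]
This identity holds for $\zeta>0$ by scaling, and in general by analyticity. With
$\zeta=e^{i\pi/3}\rho_k(x)$ it gives \eqref{eq:trace}.\qed

\section{Upper bound}\label{sec:upper}

\subsection{Eigenvalue existence}

\begin{proposition}\label{prop:upper}
Assume the normalization \eqref{eq:norm}. For every $\delta>0$ there are $c,h_0>0$
such that, for $0<h\leq h_0$, the disk
\[
 |\lambda-\mu e^{i\pi/3}h^{2/3}|<\delta h^{2/3}
\]
contains at least $ch^{-2/3}$ eigenvalues of $\A_h$, counted with algebraic
multiplicity.
\end{proposition}

\begin{proof}
Take $0<d<\min(\mu,\delta/4)$ in Section~\ref{sec:trace}. Every term of the sum in
\eqref{eq:trace} is positive. By \eqref{eq:rho} and continuity, $\rho_1\leq2d$ on
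an interval of positive length. Also
$\gamma_n\geq n^{-1/2}(1+1/n)^{-n}\geq1/(e\sqrt n)$. Hence
\begin{equation}\label{eq:big}
 |\tau_n|\geq c\,n^{-1/2}(2d)^{-n}\qquad(n\geq6),
\end{equation}
with $c>0$ independent of $n$.

Let $N_\eps$ be the number of eigenvalues $\lambda$ of $\B_\eps$ with
$|\lambda-z|<3d$. Each of them contributes at most $\|K\|^n$ to $|\Tr K^n|$. Every
other eigenvalue satisfies $|\lambda-z|^{-n}\leq(3d)^{5-n}|\lambda-z|^{-5}$. By
\eqref{eq:WL} and Lemma~\ref{lem:schatten},
\[
 \eps|\Tr K^n|\leq\eps N_\eps\|K\|^n+(3d)^{5-n}\,\eps\|K\|_5^5
 \leq C^n\eps N_\eps+C(3d)^{5-n},
\]
with $C$ independent of $n$ and $\eps$. Letting $\eps\to0$ for fixed $n$ and using
\eqref{eq:big}, we obtain
\[
 C^n\liminf_{\eps\to0}\eps N_\eps\geq c\,n^{-1/2}(2d)^{-n}-C(3d)^{5-n}.
\]
The right side is positive for large $n$, so $\liminf_{\eps\to0}\eps N_\eps>0$. The
eigenvalues counted by $N_\eps$ lie within $4d<\delta$ of $\mu e^{i\pi/3}$. Since
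$\A_h$ is similar to $h^{2/3}\B_\eps$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\delta>0$. Propositions~\ref{prop:lower} and \ref{prop:upper} give, for small
$h$,
\[
 \frac\mu2-\delta\leq h^{-2/3}\inf\Re\sigma(\A_h)\leq\frac\mu2+\delta .
\]
As $\mu=J_m^{2/3}|\nu_1|$, this proves \eqref{eq:main}.\qed

\end{document}
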